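\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\kcs}{$k$-CS-PIP}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{A Short Proof of the $2k$ Bound for Column-Sparse Packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brubach, Sankararaman, Srinivasan and Xu (SODA 2018) rounded a strengthened LP
relaxation for $k$-column-sparse packing integer programs within a factor of
$2k+\Theta(k^{0.8}\operatorname{polylog}k)$. We obtain the factor $2k+1$ from one
double count and one use of Markov's inequality. The proof needs only the natural
LP, and it uses no size classes, alterations or concentration bounds. Its main idea
is a rule for ordering the items in Parekh's iterative packing method (IPCO 2011).
A few more lines give the factor $2k$, which is within an additive $1$ of the known
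lower bound on the integrality gap. The method also extends to non-negative
submodular objectives.
\end{abstract}

\section{Introduction}

Knapsack, set packing and demand matching all ask for a valuable set of items, each
of which draws on only a few resources. Their common generalization is the
\emph{$k$-column-sparse packing integer program} (\kcs),
\begin{equation}\label{eq:ip}
 \max\{\,w\cdot x \;:\; Ax\le \one,\ x\in\{0,1\}^n\,\},
\end{equation}
where $w\ge0$, $A=(a_{ij})\in[0,1]^{m\times n}$, and no column of $A$ has more than
$k\ge1$ non-zero entries. As usual, the capacities have been scaled to $1$ and the
items that do not fit on their own have been deleted. This note gives a short proof
of the main theorem of Brubach et al.~\cite{BSSX} on rounding such programs, with a
better ratio.

\subsection{Preliminaries and Main Results}

Write $[j]=\{1,\dots,j\}$, and let $C(j)=\{i:a_{ij}>0\}$, so that $|C(j)|\le k$. A
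set $S\subseteq[n]$ is \emph{feasible} if $\sum_{l\in S}a_{il}\le1$ for every row
$i$. An item $j\notin S$ is \emph{safe} for $S$ if $S\cup\{j\}$ is feasible. The
natural LP relaxation of \eqref{eq:ip} maximizes $w\cdot x$ over
\[
 P=\{\,x\in[0,1]^n : Ax\le\one\,\}.
\]
A rounding algorithm has \emph{ratio} $\rho$ if it turns a fractional solution $x$
into a feasible set of expected weight at least $w\cdot x/\rho$. All input numbers
are rational.

\paragraph{Linear objectives.}
Pritchard and Chakrabarty~\cite{PC} obtained the ratio $O(k^2)$. Bansal, Korula,
Nagarajan and Srinivasan~\cite{BKNS} reached $ek+o(k)$ after adding the valid
inequalities $\sum_{j:a_{ij}>1/2}x_j\le1$ to the LP. They also showed that this
strengthened LP has integrality gap at least $2k-1$. Brubach et
al.~\cite[Theorem~1]{BSSX} gave a randomized rounding algorithm for it with ratio
$2k+\Theta(k^{0.8}\operatorname{polylog}k)$. We prove the following.

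\begin{theorem}\label{thm:main}
There is a polynomial-time randomized algorithm that, given any $x\in P$, returns a
feasible set $S$ with
\[
 \Pr[j\in S]=\frac{x_j}{2k+1}\qquad\text{for every item }j.
\]
In particular, \kcs{} has a randomized rounding algorithm with ratio $2k+1$ for
linear objectives.
\end{theorem}

Every solution of the strengthened LP lies in $P$. Hence Theorem~\ref{thm:main}
implies the theorem of~\cite{BSSX}, including the item-by-item guarantee in its
proof. A closer look at the same algorithm removes the additive term.

\begin{theorem}\label{thm:2k}
Theorem~\ref{thm:main} holds with $2k$ in place of $2k+1$. Moreover, a feasible set
of weight at least $w\cdot x/(2k)$ can be found deterministically in polynomial
time.
\end{theorem}

The integrality gaps of both relaxations therefore lie in $[2k-1,\,2k]$ for every
$k$.

\paragraph{Submodular objectives.}
For $f:2^{[n]}\to\mathbb{R}_{\ge0}$, let $F(x)=\E f(R)$ be its multilinear
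extension, where $R$ contains each item $j$ independently with probability $x_j$.

\begin{theorem}\label{thm:sub}
There is a polynomial-time randomized algorithm that, given any $x\in P$, returns a
feasible set $S$ with $\E f(S)\ge F(x)/(2k+1)$ for every non-negative submodular
function $f$.
\end{theorem}

So any procedure that finds $x\in P$ with $F(x)$ at least $\eta$ times the integral
optimum yields a $(2k+1)/\eta$-approximation. One can take $\eta=1-1/e-o(1)$ for
monotone $f$~\cite{CCPV} and $\eta=0.385$ in general~\cite{BF}. The corresponding
corollary in~\cite{BSSX} has ratio $(2k+o(k))/\eta$.

\subsection{Our Techniques}

\paragraph{Iterative packing.}
The framework is due to Parekh~\cite{Parekh}. One keeps an explicit distribution
over feasible sets and inserts the items one at a time, each with a prescribed
probability. The only thing to prove is that the next item is safe often enough.
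Parekh obtained the ratio $2k$ in this way when a single ordering of the items sorts
the non-zero entries of every row. He also obtained the ratio $3$ for $k=2$, and he
left general \kcs{} open. The obstacle is that an item can be large in one row and
small in another, so there is no order ``by size''.

\paragraph{A symmetric charge.}
When item $j$ is inserted, we charge $a_{il}+a_{ij}$ for each item $l$ already
present in a row $i\in C(j)$. If row $i$ blocks $j$, then its charge exceeds $1$.
Weighted by $x_l$, the terms $a_{il}$ add up to at most $k$, by the LP constraints.
The terms $a_{ij}$ can add up to much more. However, they are the mirror image of
the terms $a_{il}$, so they too add up to at most $k$ \emph{on average over $j$}. We
insert last an item that is no worse than average, and order the others
recursively. This one charge covers entries of all sizes.

\subsection{Other Related Work}

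Repeatedly removing an item of at most average degree is the classical way to color
degenerate graphs. Brubach et al.\ apply it to a conflict digraph on their sampled
items. An LP-weighted version, with the same factor $2$ arising from symmetry,
appears in the work of Bar-Yehuda et al.~\cite{BHNSS} on split intervals.
Symmetrized fractional conflict weights were used by Hoefer, Kesselheim and
V\"ocking~\cite{HKV} for spectrum auctions. Our contribution is the particular
charge above and the order it induces, which let Parekh's method handle arbitrary
columns.

Parekh and Pritchard~\cite{PP} gave a second $2k$-approximation for the case in
which each item has the same demand in all its rows. See Pan and Goemans~\cite{PG}
for a recent overview, and Goemans and Pan~\cite{GP} for a ratio below $3$ for
demand matching through a stronger LP. Apart from~\cite{BSSX}, we know of no earlier
proof of the ratio $2k+o(k)$ for general \kcs. The paper~\cite{BSSX} also treats
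correlation bounds, distributed rounding and three other packing problems, which we
do not revisit. Its hypergraph matching result was simplified by Anegg, Angelidakis
and Zenklusen~\cite{AAZ}.

\subsection{Outline}

Section~\ref{sec:alg} states the algorithm, and Section~\ref{sec:analysis} contains
the whole proof of Theorem~\ref{thm:main}. Sections~\ref{sec:2k} and~\ref{sec:sub}
prove Theorems~\ref{thm:2k} and~\ref{thm:sub}. Section~\ref{sec:open} lists open
problems.

\section{$k$-Column-Sparse Packing}

Fix $x\in P$. We discard the items with $x_j=0$, so from now on every $x_j$ is
positive.

\subsection{Algorithm}\label{sec:alg}

\paragraph{The algorithm of Brubach et al.}
For comparison, the algorithm of~\cite{BSSX} classifies the entries of $A$ as big,
medium or tiny, and samples each item $j$ with probability $k^{-0.6}x_j$. It deletes
the items involved in medium or tiny blocking events, and then those of high
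out-degree in a conflict digraph. Finally it colors that digraph and outputs a
random color class. Both deletion steps are analyzed with Chernoff bounds.

\paragraph{Our algorithm.}
For a set $U$ of items and a row $i$, let
\[
 X_i(U)=\sum_{l\in U:\,a_{il}>0}x_l
\]
be the LP mass of the items of $U$ that use row $i$. Algorithm~1 builds a feasible
set $S_\theta$ for every $\theta\in[0,1)$. It has one parameter $\lambda$, which is
$1/(2k+1)$ for Theorem~\ref{thm:main}.

\begin{center}
\fbox{\begin{minipage}{0.93\linewidth}
\textbf{Algorithm 1:} $\textsc{Pack}(\lambda)$
\begin{enumerate}
\item \textbf{Ordering.} Let $U$ be the set of all items. While $U\neq\emptyset$,
 choose $j\in U$ minimizing $\sum_i a_{ij}X_i(U)$, give it the number $|U|$, and
 remove it from $U$. From now on, items are named by these numbers.
\item \textbf{Packing.} Start with $S_\theta=\emptyset$ for all $\theta\in[0,1)$.
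 For $j=1,\dots,n$, let $B_j$ be the leftmost part, of total length $\lambda x_j$,
 of the set $\{\theta: j\text{ is safe for }S_\theta\}$, and add $j$ to $S_\theta$
 for all $\theta\in B_j$.
\item \textbf{Sampling.} Return $S_\theta$ for a uniformly random $\theta\in[0,1)$.
\end{enumerate}
\end{minipage}}
\end{center}

\paragraph{Example.}
The gap instance of~\cite{BKNS} has unit weights, and its rows and items are indexed
modulo $2k-1$. For a small $\epsilon>0$, it has $a_{ii}=1$, $a_{ij}=\epsilon$ when
$j-i\in\{1,\dots,k-1\}$, and zeros elsewhere. The vector with all coordinates
$1/(1+(k-1)\epsilon)$ is feasible for both relaxations, and no two items fit
together. Letting $\epsilon\to0$ gives the lower bound $2k-1$. On this instance the
sets $B_j$ are consecutive disjoint intervals, of total length close to
$(2k-1)\lambda$.

\subsection{Analysis}\label{sec:analysis}

We must show that the packing step never runs out of room. The first lemma says
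that the ordering step always finds a cheap item, and the second says that a cheap
item is often safe.

\begin{lemma}\label{lem:order}
After the ordering step, $\sum_i a_{ij}X_i([j])\le k$ for every item $j$.
\end{lemma}

\begin{lemma}\label{lem:safe}
Let $S$ be a random feasible subset of $[j-1]$ with $\Pr[l\in S]=\lambda x_l$ for
all $l<j$. Then $j$ is unsafe for $S$ with probability at most $2k\lambda$.
\end{lemma}

We derive the main theorem first and prove the lemmas afterwards.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\lambda=1/(2k+1)$, and suppose that the items $1,\dots,j-1$ have been packed.
For uniform $\theta$, the set $S_\theta$ satisfies the hypothesis of
Lemma~\ref{lem:safe}. So the values of $\theta$ at which $j$ is safe have total
length at least $1-2k\lambda=\lambda\ge\lambda x_j$, and $B_j$ exists. By induction
all items are packed. Every $S_\theta$ is feasible, and
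$\Pr[j\in S_\theta]=\lambda x_j$. The ratio follows by linearity of expectation.

For the running time, note that $\theta\mapsto S_\theta$ is a step function, and
that each item adds at most one breakpoint, namely the right end of $B_j$. So we
store at most $n+1$ sets. If $D$ is a common denominator of the $x_j$, then all
breakpoints are multiples of $\lambda/D$, and hence have polynomial bit length.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:order}]
For every non-empty set $U$ of items, $Ax\le\one$ gives
\[
 \sum_{l\in U}x_l\sum_i a_{il}X_i(U)
 =\sum_i X_i(U)\sum_{l\in U}a_{il}x_l
 \le\sum_i X_i(U)
 =\sum_{l\in U}|C(l)|\,x_l
 \le k\sum_{l\in U}x_l .
\]
Hence the minimum of $\sum_i a_{il}X_i(U)$ over $l\in U$ is at most $k$. Item $j$
was chosen as the minimizer when $U$ was $[j]$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:safe}]
Define the charge
\[
 Z=\sum_{i\in C(j)}\ \sum_{l\in S:\,a_{il}>0}(a_{il}+a_{ij}).
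\]
If $j$ is unsafe, then $a_{ij}+\sum_{l\in S}a_{il}>1$ for some $i\in C(j)$. Since
$a_{ij}\le1$, some $l\in S$ has $a_{il}>0$. So the inner sum for this row contains
$a_{ij}$ at least once, and $Z>1$. By Markov's inequality, $Ax\le\one$ and
Lemma~\ref{lem:order},
\begin{equation}\label{eq:markov}
 \Pr[j\text{ unsafe}]\le\E Z
 =\lambda\sum_{i\in C(j)}\ \sum_{l<j:\,a_{il}>0}(a_{il}+a_{ij})\,x_l
 \le\lambda\sum_{i\in C(j)}\bigl(1+a_{ij}X_i([j])\bigr)
 \le2k\lambda .
\end{equation}
This proves the lemma.
\end{proof}

\subsection{From $2k+1$ to $2k$}\label{sec:2k}

The estimate \eqref{eq:markov} counts the LP mass of $j$ itself, although $j$ is not
in $S$. We now recover this slack.

\begin{lemma}\label{lem:sharp}
In the setting of Lemma~\ref{lem:safe}, item $j$ is unsafe with probability at most
$(2k-x_j)\lambda$.
\end{lemma}

\begin{proof}
Let $s=\sum_i a_{ij}$. The inner sums in \eqref{eq:markov} omit the term $l=j$,
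which equals $2a_{ij}x_j$, and the upper bound $1+a_{ij}X_i([j])$ remains valid when
this term is included. So $j$ is unsafe with probability at most $(2k-2sx_j)\lambda$.
This proves the lemma when $s\ge1/2$.

If $s<1/2$, then every $a_{ij}$ is below $1/2$, and we bound each row directly, as
in~\cite{Parekh}. For $i\in C(j)$, the load $\sum_{l\in S}a_{il}$ has mean at most
$\lambda(1-a_{ij}x_j)$. By Markov's inequality, it exceeds $1-a_{ij}$ with
probability at most
\[
 \lambda\,\frac{1-a_{ij}x_j}{1-a_{ij}}
 =\lambda\Bigl(x_j+\frac{1-x_j}{1-a_{ij}}\Bigr)\le\lambda(2-x_j).
\]
A union bound over $C(j)$ gives $k(2-x_j)\lambda\le(2k-x_j)\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2k}]
Run Algorithm~1 with $\lambda=1/(2k)$. By Lemma~\ref{lem:sharp}, item $j$ is safe on
a set of length at least $1-(2k-x_j)\lambda=\lambda x_j$, which is all that the proof
of Theorem~\ref{thm:main} needs. For a deterministic algorithm, return the heaviest
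of the at most $n+1$ stored sets.
\end{proof}

\subsection{Extension to Submodular Objectives}\label{sec:sub}

Let $\lambda=1/(2k+1)$ again. By Lemma~\ref{lem:safe}, item $j$ is safe on a set of
length at least $\lambda$, while it needs only $\lambda x_j$. We use the spare room
to randomize $B_j$. The analysis is a telescoping comparison with an independent
sample, as in Chekuri, Vondr\'ak and Zenklusen~\cite{CVZ}. Here independence takes
the place of their monotonicity condition.

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
Divide $[0,1)$ into cells of length $\lambda/D$, where $D$ is a common denominator
of the $x_j$. In the packing step, let $T_j$ be the union of the $D$ leftmost cells
on which $j$ is safe. Arrange these cells in a cycle, and let $B_j$ consist of
$Dx_j$ consecutive ones, starting at a uniformly random cell of $T_j$.

For every outcome of these choices, $B_j$ has length $\lambda x_j$. So
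Lemma~\ref{lem:safe} shows inductively that each $T_j$ exists, and the output
$S=S_\theta$ is feasible with $\Pr[j\in S]=\lambda x_j$. Each item adds at most
three breakpoints, so the running time remains polynomial.

For the analysis, draw $\theta$ first, and define a set $R\supseteq S$ as the
algorithm runs. If $\theta\in T_j$, put $j$ in $R$ exactly when $\theta\in B_j$.
Otherwise put $j$ in $R$ with probability $x_j$, using a fresh coin. In both cases,
conditional on $\theta$ and on all choices made for earlier items, $j$ enters $R$
with probability $x_j$. Hence $R$ contains the items independently, and
$\E f(R)=F(x)$. Moreover, $R_{>j}=R\cap\{j+1,\dots,n\}$ is independent of $\theta$
and of the choices made for the items $1,\dots,j$. In particular, it is independent
of the event $j\in S$.

Write $f(j\mid T)=f(T\cup\{j\})-f(T)$ and $g_j=\E f(j\mid R_{>j})$, and let
$S_{>j}=S\cap\{j+1,\dots,n\}$. Telescoping from the last item to the first, and
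using submodularity with $S_{>j}\subseteq R_{>j}$, we get
\[
 f(S)-f(\emptyset)=\sum_{j\in S}f(j\mid S_{>j})\ge\sum_{j\in S}f(j\mid R_{>j}),
 \qquad
 f(R)-f(\emptyset)=\sum_{j\in R}f(j\mid R_{>j}).
\]
Taking expectations and using the independence above gives
\[
 \E f(S)-f(\emptyset)\ge\sum_j\lambda x_jg_j=\lambda\bigl(F(x)-f(\emptyset)\bigr).
\]
Since $f(\emptyset)\ge0$, we conclude that $\E f(S)\ge\lambda F(x)$.
\end{proof}

\section{Conclusion and Open Problems}\label{sec:open}

With a suitable order of the items, iterative packing rounds the natural LP for
\kcs{} within a factor of $2k$. The exact integrality gap remains open. It is $2$
for $k=1$, as two items of size slightly above $1/2$ show, and it is $3$ for
$k=2$~\cite{Parekh}. Is it $2k-1$ for every $k\ge2$? It would also be interesting to
know whether Theorem~\ref{thm:sub} holds with the factor $2k$.

\end{document}
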